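# A SHORT PROOF OF THE EXISTENCE AND UNIQUENESS CRITERION FOR QUASILINEAR LOGISTIC EQUATIONS IN $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Vo showed that the sign of a generalized principal eigenvalue governs the positive solutions of
$$-\Delta_p u+(\beta\Phi(x)-a(x))u^{p-1}+b(x)g(u)=0\quad\text{in }\mathbb R^N$$
in certain growth classes. We give a short proof of their theorem. Existence comes directly from the definition of the eigenvalue, uniqueness and nonexistence from one inequality, and the decay estimates from one barrier. The argument is the same for every $p>1$. It yields a larger uniqueness class, which contains the bounded solutions also when $p<2$. Two points in the original statement need correction, as we show by examples.

## 1. Introduction and Main Results

### 1.1. Introduction

This note concerns the equation
$$-\Delta_p u+V(x)u^{p-1}+b(x)g(u)=0\quad\text{in }\mathbb R^N,\qquad V:=\beta\Phi-a. \tag{1.1}$$
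Here $N\ge1$, $p>1$, $a,b\in L^\infty(\mathbb R^N)$, $g\in C(\mathbb R)$, $\beta,b,g\ge0$ and $b\not\equiv0$. The function $\Phi\in L^\infty_{\rm loc}(\mathbb R^N)$ is bounded below. *Solutions* and *supersolutions* are nonnegative functions $u\in W^{1,p}_{\rm loc}(\mathbb R^N)$ with $g(u)\in L^1_{\rm loc}(\mathbb R^N)$ that satisfy the equation, or the inequality $\ge$, in distributions.

For $p=2$, equations of this kind describe a population whose habitat is unfavorable at infinity [3]. For the quasilinear problem in bounded domains, see [5]. Nguyen and Vo [12, Theorems 1.3 and 1.4] solved (1.1) in terms of the following quantity, modeled on [2]. For $W\in L^\infty_{\rm loc}$, write $\mathcal K_W[\psi]:=-\Delta_p\psi+W\psi^{p-1}$.

**Definition 1.1.** The *generalized principal eigenvalue* is
$$\lambda_\beta:=\sup\{\lambda\in\mathbb R:\ \mathcal K_V[\psi]\ge\lambda\psi^{p-1}\text{ weakly in }\mathbb R^N\text{ for some positive }\psi\in W^{1,p}_{\rm loc}(\mathbb R^N)\}.$$

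Their proof has five parts:

- the approximation of $\lambda_\beta$ by Dirichlet eigenvalues;
- a subsolution built from an eigenfunction;
- a decaying supersolution;
- a comparison principle based on Clarkson's inequality;
- two Hessian computations, for $p\ge2$, which give the decay.

The sequel [13] restates the result and reuses this construction. We know of no other proof. Our argument uses no result from either paper.

The hypotheses of [12] are the following, with the monotonicity in (A2) understood strictly, as it is used there.

**(A1)** $\limsup_{|x|\to\infty}|x|^\alpha a(x)<-m$ for some $\alpha\in[0,p]$ and $m>0$.

**(A2)** $h(s):=g(s)/s^{p-1}$ is strictly increasing on $(0,\infty)$, and $h(s)\to0=:h(0)$ as $s\to0$.

**(A3)** $b\,g(s_0)\ge a\,s_0^{p-1}$ a.e. for some $s_0>0$.

**(A4)** $\Phi\ge0$ outside a bounded set.

We use (A1) and (A4) only through their consequence
$$\liminf_{|x|\to\infty}|x|^\alpha V(x)>m. \tag{1.2}$$
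The purpose of (A3) in [12] is to make the constant $s_0$ a supersolution. It does so if $\beta\Phi\ge0$, but not in general. We therefore work with the following condition, which turns out to be necessary.

**(A3′)** Equation (1.1) has a bounded, continuous, positive supersolution $\bar u$.

To treat all $\alpha$ together, put
$$\tau(r):=\frac{p}{p-\alpha}\,r^{1-\alpha/p},\quad c:=0\quad\text{if }\alpha<p;\qquad\qquad \tau(r):=\log r,\quad c:=N-p\quad\text{if }\alpha=p.$$
In both cases $\tau'(r)=r^{-\alpha/p}$. With $p'=p/(p-1)$, the function
$$F(z):=(p-1)|z|^{p'}+cz$$
is strictly convex and coercive, and $F(0)=0$. We may thus define $\kappa_\pm>0$ by
$$\{F\le m\}=[-\kappa_-^{p-1},\kappa_+^{p-1}],\qquad\text{that is,}\qquad(p-1)\kappa_\pm^p\pm c\,\kappa_\pm^{p-1}=m.$$
Let
$$\mathcal S:=\{u>0:\ u(x)=O(e^{\kappa_+\tau(|x|)})\text{ as }|x|\to\infty\}.$$
This class contains every bounded positive function.

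**Theorem 1.2.** *Let $p>1$, and assume (A1), (A2) and (A4). Equation (1.1) has a solution in $\mathcal S$ if and only if $\lambda_\beta<0$ and (A3′) holds. The solution is unique in $\mathcal S$ and satisfies*
$$\lim_{|x|\to\infty}e^{\kappa_-\tau(|x|)}u(x)=0. \tag{1.3}$$

We now recall the classes $\mathcal S_p$ of [12]. For $p<2$, $\mathcal S_p$ consists of the positive functions that tend to zero at infinity. For $p\ge2$, it consists of the positive functions that are $O(\rho)$ at infinity, where $\rho$ is defined as follows.

- If $\alpha<p$, then $\rho(x)=\exp(\bar\omega|x|^{1-\alpha/p})$, with $\bar\omega=\big(\frac{2m}{N(p-1)}\big)^{1/p}\frac p{p-\alpha}$. When $N=1$ we replace $2m$ by $m$.
- If $\alpha=p$, then $\rho(x)=|x|^{\gamma_0}$, where $\gamma_0>0$ solves $((p-2)N+1)\gamma_0^p+(3p-5)N\gamma_0^{p-1}=m$.

**Corollary 1.3** (Theorems 1.3 and 1.4 of [12], corrected). *Let $p>1$, and assume (A1), (A2) and (A4).*

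1. *If $\lambda_\beta<0$ and (A3′) holds, then (1.1) has exactly one solution $u_\beta$ in $\mathcal S_p$. It decays as in (1.3), that is, exponentially in $|x|^{1-\alpha/p}$ if $\alpha<p$ and polynomially if $\alpha=p$. If $p\ge2$, then $\rho u_\beta\to0$ at infinity.*
2. *If $\lambda_\beta\ge0$, then (1.1) has no solution in $\mathcal S_p$.*

**Remark 1.** The corollary differs from the arXiv text of [12] in two places: (A3′) replaces (A3), and $\bar\omega$ is changed when $N=1$. Section 5 shows that the statement is false without either change.

Since (A3′) is necessary, every case in which the existence assertion of [12] is true is covered. In particular, (A3′) holds with $\bar u=s_0$ if (A3) holds and $\beta\Phi\ge0$, or if (A3) holds with $a-\beta\Phi$ in place of $a$.

**Remark 2.** For $p<2$, uniqueness and nonexistence among bounded solutions were left undecided in [12]. Theorem 1.2 gives both.

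### 1.2. Organization of the paper and strategy of the proofs

Section 2 states the local regularity estimates, which are our only input from elliptic theory. It also proves the Picone inequality of Allegretto and Huang [1] in the form we need.

In Section 3 we apply that inequality to $(u-\varepsilon)^+$. The resulting estimate gives both nonexistence and uniqueness. The symmetric way in which it is used for uniqueness goes back to Brezis–Oswald [4] and Díaz–Saá [6]. Shifts by $\varepsilon$ also occur in [12, Theorem 3.1].

In Section 4 we first solve (1.1) in balls by the classical truncation method. We then normalize the solutions, as in the Harnack convergence principle [14]. If they collapse to zero, the normalized limit is admissible in Definition 1.1 and shows that $\lambda_\beta\ge0$. This removes the need for eigenfunctions, Rayleigh quotients and a positive subsolution.

The decay is proved by a Phragmén–Lindelöf argument with a barrier that first decreases and then increases, as in [12, Section 4.2]. There the barrier is a sum of two profiles, and estimating the $p$-Laplacian of the sum requires $p\ge2$. The same restriction appears in the superposition method of Lamberti and Moroz [10], for potentials of the opposite sign. We instead interpolate linearly between the two profiles in the classical Riccati variable $|w'/w|^{p-2}w'/w$ (see [8]), suitably rescaled. One computation then covers all $p$ and $\alpha$.

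Section 5 contains the two examples and is not needed for the proofs.

## 2. Local estimates and Picone's inequality

We write $B_r$ for the ball of radius $r$ centered at $0$, and $A(\xi):=|\xi|^{p-2}\xi$. Recall that $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)>0$ for $\xi\ne\zeta$. By density, weak inequalities for $\mathcal K_W$ may be tested with nonnegative, compactly supported $W^{1,p}$ functions.

Let $0<r<R$, $W\in L^\infty(B_R)$ and $0\le u\in W^{1,p}(B_R)$. We use two standard facts.

**(R1)** If $\mathcal K_W[u]\le0$ in $B_R$, then $u\in L^\infty(B_r)$.

**(R2)** If $\mathcal K_W[u]=0$ in $B_R$, then $\|u\|_{C^{1,\theta}(\overline B_r)}\le C\inf_{B_r}u$. The constants $C$ and $\theta\in(0,1)$ depend only on $N,p,r,R$ and a bound for $\|W\|_\infty$. In particular, either $u\equiv0$ or $u>0$.

Fact (R1) is local boundedness. Fact (R2) is Harnack's inequality combined with the interior gradient estimate. See [16] and [15, Chapter 7] for boundedness and Harnack's inequality, and [7, 17] for the gradient estimate. For $N=1$ both facts are elementary; for general background see also [9, 11].

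A solution $u$ of (1.1) satisfies $\mathcal K_V[u]\le0$, so it is locally bounded by (R1). It therefore solves $\mathcal K_{V+bh(u)}[u]=0$ with a locally bounded potential, and it is $C^1$ by (R2).

For $\phi\ge0$ and $\psi>0$, set
$$L(\phi,\psi):=|\nabla\phi|^p-|Y|^p-pA(Y)\cdot(\nabla\phi-Y),\qquad Y:=\frac\phi\psi\nabla\psi .$$
By strict convexity of $|\cdot|^p$, we have $L\ge0$, with equality only where $\nabla\phi=Y$. Also set
$$Q_W(\phi):=\int_{\mathbb R^N}(|\nabla\phi|^p+W\phi^p)\,dx.$$

**Lemma 2.1.** *Let $W\in L^\infty_{\rm loc}(\mathbb R^N)$, and let $0<\psi\in W^{1,p}_{\rm loc}(\mathbb R^N)$ satisfy $\mathcal K_W[\psi]\ge0$. Then, for every compactly supported Lipschitz function $\phi\ge0$,*
$$\int L(\phi,\psi)\,dx\le Q_W(\phi).$$

*Proof.* For $\eta>0$, the product rule gives
$$A(\nabla\psi)\cdot\nabla\big(\phi^p(\psi+\eta)^{1-p}\big)=|\nabla\phi|^p-L(\phi,\psi+\eta).$$
Testing with $\phi^p(\psi+\eta)^{1-p}$ therefore yields
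$$\int L(\phi,\psi+\eta)\,dx\le\int\Big(|\nabla\phi|^p+W\phi^p\Big(\frac{\psi}{\psi+\eta}\Big)^{p-1}\Big)dx.$$
Let $\eta\to0$, using Fatou's lemma on the left and dominated convergence on the right. $\square$

## 3. Comparison inequality

Throughout Sections 3 and 4 we assume (A1), (A2) and (A4). By (1.2), the function $V^-:=\max\{-V,0\}$ is bounded and has bounded support.

**Lemma 3.1.** *Let $u$ be a positive solution of (1.1) that tends to zero at infinity, and put $u_\varepsilon:=(u-\varepsilon)^+$. There are numbers $E_\varepsilon(u)$, tending to zero as $\varepsilon\to0$, such that*
$$\int\Big(L(u_\varepsilon,\psi)+(bh(u)-q)\,u_\varepsilon^p\Big)dx\le E_\varepsilon(u) \tag{3.1}$$
*whenever $q\in L^\infty_{\rm loc}(\mathbb R^N)$, $0<\psi\in W^{1,p}_{\rm loc}(\mathbb R^N)$ and $\mathcal K_{V+q}[\psi]\ge0$.*

*Proof.* The function $u_\varepsilon$ is Lipschitz with compact support. Put $W=V+bh(u)$, so that $W\ge-V^-$. Testing $\mathcal K_W[u]=0$ with $u_\varepsilon$ gives
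$$Q_W(u_\varepsilon)=-\int W(u^{p-1}-u_\varepsilon^{p-1})u_\varepsilon\,dx\le\int V^-(u^{p-1}-u_\varepsilon^{p-1})u_\varepsilon\,dx=:E_\varepsilon(u).$$
By dominated convergence, $E_\varepsilon(u)\to0$. By Lemma 2.1,
$$\int L(u_\varepsilon,\psi)\,dx\le Q_{V+q}(u_\varepsilon)=Q_W(u_\varepsilon)+\int(q-bh(u))u_\varepsilon^p\,dx.$$
This proves (3.1). $\square$

## 4. Existence, nonexistence and uniqueness

### 4.1. Construction of a bounded solution

**Proposition 4.1.** *If $\lambda_\beta<0$ and (A3′) holds, then (1.1) has a solution with $0<u\le\bar u$.*

*Proof.* Put $f(x,s):=V(x)\hat s^{\,p-1}+b(x)g(\hat s)$, where $\hat s:=\min\{s^+,\bar u(x)\}$. This function is continuous in $s$ and bounded on $B_n\times\mathbb R$. Hence the functional
$$v\mapsto\int_{B_n}\Big(\frac1p|\nabla v|^p+\int_0^vf(x,s)\,ds\Big)dx$$
is coercive and weakly lower semicontinuous on $\bar u+W^{1,p}_0(B_n)$. A minimizer $u_n$ solves $-\Delta_pu_n+f(x,u_n)=0$.

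Since $f=0$ for $s\le0$, testing with $u_n^-$ gives $u_n\ge0$. Since $f(x,s)=f(x,\bar u)$ for $s\ge\bar u$, testing this equation and the inequality for $\bar u$ with $(u_n-\bar u)^+$ gives
$$\int_{\{u_n>\bar u\}}(A(\nabla u_n)-A(\nabla\bar u))\cdot\nabla(u_n-\bar u)\,dx\le0,$$
so $u_n\le\bar u$. Thus $\mathcal K_{V+bh(u_n)}[u_n]=0$ in $B_n$, and the potentials are locally bounded uniformly in $n$. The boundary values of $u_n$ are positive, so $u_n>0$ by (R2).

By (R2) again, along a subsequence $u_n/u_n(0)\to\psi>0$ in $C^1_{\rm loc}(\mathbb R^N)$ and $u_n(0)\to\ell\ge0$. By homogeneity and the continuity of $h$,
$$-\Delta_p\psi+(V+bh(\ell\psi))\psi^{p-1}=0\quad\text{in }\mathbb R^N.$$
If $\ell=0$, then $\mathcal K_V[\psi]=0$, and Definition 1.1 gives $\lambda_\beta\ge0$. Hence $\ell>0$, and $u=\ell\psi$ is the required solution. $\square$

### 4.2. A-priori estimate

**Proposition 4.2.** *Every solution $u\in\mathcal S$ of (1.1) satisfies (1.3).*

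*Proof.* By (1.2), we can choose $\delta>0$ with $\liminf_{|x|\to\infty}|x|^\alpha V>m+3\delta$. Write
$$I:=\{F\le m+\delta\}=[-k_-^{p-1},k_+^{p-1}],\qquad\text{so that }k_\pm>\kappa_\pm.$$
The function $\sigma(r):=(N-1-\alpha/p')\,r^{\alpha/p-1}$ tends to $c$ as $r\to\infty$. Fix $R$ so large that, for $r=|x|\ge R$,
$$V(x)\ge(m+3\delta)r^{-\alpha}\qquad\text{and}\qquad|\sigma(r)-c|\,|z|\le\delta\quad\text{for all }z\in I.$$
Fix also $M>\max_{|x|=R}u$.

Given $T>\tau(R)$, let $z$ move across $I$ at speed $\delta$, starting at time $T$:
$$z(t):=\min\{-k_-^{p-1}+\delta(t-T)^+,\ k_+^{p-1}\},\qquad w(x):=M\exp\int_{\tau(R)}^{\tau(|x|)}|z|^{p'-2}z\,dt .$$
In $\{r>R\}$, the function $w$ is $C^1$, and the field
$$A(\nabla w)=w^{p-1}r^{-\alpha/p'}z(\tau(r))\,\frac xr$$
is locally Lipschitz. Taking its divergence, we obtain almost everywhere
$$\frac{r^\alpha\Delta_pw}{w^{p-1}}=(p-1)|z|^{p'}+\sigma(r)z+z'=F(z)+(\sigma(r)-c)z+z'\le m+3\delta .$$
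Thus $\mathcal K_V[w]\ge0\ge\mathcal K_V[u]$ weakly in $\{r>R\}$.

We have $u<w$ on $\{r=R\}$. For large $r$, $w$ is a positive multiple of $e^{k_+\tau(r)}$, so $u<w$ there too, because $k_+>\kappa_+$. Hence $(u-w)^+$ has compact support in $\{r>R\}$. Testing with it gives
$$\int_{\{r>R,\ u>w\}}\Big((A(\nabla u)-A(\nabla w))\cdot\nabla(u-w)+V(u^{p-1}-w^{p-1})(u-w)\Big)dx\le0.$$
Since $V>0$ in this region, $u\le w$. In particular,
$$u(x)\le Me^{-k_-(\tau(|x|)-\tau(R))}\qquad\text{whenever }\tau(R)\le\tau(|x|)\le T.$$
As $T$ is arbitrary and $k_->\kappa_-$, (1.3) follows. $\square$

### 4.3. Proof of Theorem 1.2 and Corollary 1.3

**Proof of Theorem 1.2.** Proposition 4.1 gives existence, and Proposition 4.2 gives (1.3). In particular, every solution in $\mathcal S$ tends to zero at infinity. Such a solution can serve as $\bar u$, so (A3′) is necessary.

*Nonexistence.* Suppose that $\lambda_\beta\ge0$ and that $u\in\mathcal S$ is a solution. For each $\delta>0$, Definition 1.1 provides $\psi>0$ with $\mathcal K_{V+\delta}[\psi]\ge0$. Then (3.1) with $q=\delta$ gives
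$$\int bh(u)u_\varepsilon^p\,dx\le E_\varepsilon(u)+\delta\int u_\varepsilon^p\,dx.$$
Letting $\delta\to0$ and then $\varepsilon\to0$, we get $\int bh(u)u^p\,dx\le0$. This is impossible, since $h(u)>0$ and $0\le b\not\equiv0$.

*Uniqueness.* Let $u,v\in\mathcal S$ be solutions. Apply (3.1) with $\psi=v$ and $q=bh(v)$, exchange $u$ and $v$, and add:
$$\int\Big(L(u_\varepsilon,v)+L(v_\varepsilon,u)+b\,(h(u)-h(v))(u_\varepsilon^p-v_\varepsilon^p)\Big)dx\le E_\varepsilon(u)+E_\varepsilon(v).$$
The three terms of the integrand are nonnegative. Letting $\varepsilon\to0$, Fatou's lemma gives
$$L(u,v)=0\qquad\text{and}\qquad b\,(h(u)-h(v))(u^p-v^p)=0\quad\text{a.e.}$$
The first identity means that $\nabla(u/v)=0$, so $u/v$ is constant. The second gives $u=v$ a.e. on $\{b>0\}$, a set of positive measure. Hence $u\equiv v$. $\square$

**Proof of Corollary 1.3.** For $p<2$ the result is immediate, since $\mathcal S_p\subset\mathcal S$ and the solution tends to zero. For $p\ge2$ it suffices to check that $\rho(x)\le e^{\kappa_\pm\tau(|x|)}$ for $|x|\ge1$.

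If $\alpha<p$, then $\kappa_\pm=(m/(p-1))^{1/p}$, and so $\bar\omega\le\kappa_\pm\,p/(p-\alpha)$.

If $\alpha=p$, then $(p-2)N+1\ge p-1$ and $(3p-5)N\ge(p-1)N\ge|N-p|$. Therefore $F(\pm\gamma_0^{p-1})\le m$, which means that $\gamma_0\le\kappa_\pm$. $\square$

## 5. Necessity of the two corrections

Both examples use the bound $\lambda_\beta\int\phi^p\,dx\le Q_V(\phi)$, which follows from Lemma 2.1 with $W=V-\lambda$.

**Example 5.1** (condition (A3) does not suffice when $\Phi$ takes negative values). Take
$$\alpha=0,\quad m=\beta=1,\quad a\equiv-2,\quad \Phi=-M\chi_{B_1},\quad b=1-\chi_{B_1},\quad g(s)=|s|^p.$$
Then (A1)–(A4) hold. Fix a nonzero function $0\le\phi\in C_c^\infty(B_1)$, and take $M$ so large that $Q_V(\phi)<0$. Then $\lambda_\beta<0$. However, a positive solution $u$ would give $0\le Q_{V+bh(u)}(\phi)=Q_V(\phi)$ by Lemma 2.1. So there is no positive solution.

**Example 5.2** (the constant $\bar\omega$ when $N=1$). Take $p=2$, $\alpha=\beta=0$, $\Phi=0$, $m=1$, $g(s)=s^2$ and $b=\chi_{(-2,2)}$. Let $a=-\mu^2$ for $|x|\ge2$, where $1<\mu<\sqrt2$. The value of $\bar\omega$ printed in [12] is $\sqrt2$. On each of the two outer half-lines, a positive solution is a nonzero combination of $e^{\pm\mu x}$. It is therefore $O(e^{\sqrt2|x|})$, but never $o(e^{-\sqrt2|x|})$.

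(i) Let $a=1$ in $(-2,2)$. Then (A1)–(A4) hold with $s_0=1$, and $\phi=\cos(\pi x/4)\chi_{(-2,2)}$ gives $\lambda_0\le\pi^2/16-1<0$. The printed decay estimate fails.

(ii) Let $a\equiv-\mu^2$. Then (A1)–(A4) hold, and $\psi=1$ gives $\lambda_0\ge\mu^2>0$. Yet the solution of $u''=\mu^2u+bu^2$ with $u'(0)=0$ and small $u(0)>0$ is global and positive. The printed nonexistence statement fails.

Since $\mu$ may be arbitrarily close to $1=\kappa_\pm$, this example also shows that neither exponent in Theorem 1.2 can be increased in general.
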